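# Exact sum rules for non-Abelian energy loss in cold nuclear matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the radiative energy loss of a fast parton in nuclear matter to all orders in opacity. The opacity series is summed into an average over Brownian bridges that is analytic in the parton energy. Analyticity implies that every order beyond the first has a vanishing energy integral. We use this sum rule to obtain the initial- and final-state energy losses in closed form at high energy $E$, including the constant under the logarithm. The result holds at finite momentum fraction, finite $N_c$ and for any density profile. Higher orders in opacity and the infrared mass together contribute only $O(\ln^3E/E)$, with an error bound valid at every opacity. We also prove that successive orders bound the soft-gluon quenching factor alternately from below and above, and we find the Bertsch-Gunion energy loss up to terms that vanish at large $E$.

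## I. Introduction

Medium-induced radiation in cold nuclei enters the description of Drell-Yan production in p+A collisions and of hadron production in deep inelastic scattering. Vitev [1] used the reaction operator approach [2] to derive the soft-gluon opacity series in three situations: an asymptotic parton (Bertsch-Gunion, BG), a parton on its way to a hard collision (initial state, IS), and a parton leaving one (final state, FS). Evaluating the first term, he found $\Delta E_{\rm IS}\propto EL$, much larger than $\Delta E_{\rm FS}\propto L^2\ln E$. He left open whether the distinction survives many scatterings.

It has since been argued that the IS and FS losses have the same $L^2\ln E$ behavior, and that a hard process gives a loss proportional to $E$ when color flows forward through it [3,4]. The IS kernels at finite momentum fraction $x$ [5], and a renormalization group treatment with its fixed-order terms [6,7], are known to first order in opacity. For many scatterings, Arnold [8] observed that the multiple soft and single hard contributions to $\Delta E_{\rm FS}$ add up to the first-order result at *leading logarithmic* accuracy. Numerical studies also found small higher-order corrections [2,9]. The spectrum itself can now be resummed numerically [10], approximated by reorganized expansions [11], or, for soft massless gluons, written as an average over a Poisson gas of Gaussian scatterers [12]. To our knowledge, the all-order energy loss with Coulomb tails has not been obtained analytically beyond the leading logarithm.

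The purpose of this paper is to obtain it, with a controlled error. For a quark in uniform matter and $N_c=3$, the result is

$$
\Delta E_{\rm IS}=\Delta E_{\rm FS}=\frac{11}{36}\,\alpha_sC_F\frac{\mu^2L^2}{\lambda}\left[\ln\frac{2E}{\mu^2L}+\frac{97}{132}-\gamma_E\right]+O\!\left(\frac{\ln^3E}{E}\right).\tag{1}
$$

Here $\mu$ is the screening mass and $\lambda$ is the gluon mean free path. A leading logarithmic analysis would allow any function of the opacity $L/\lambda$ and of the infrared mass in place of the constant. We show that there is no such dependence, in any splitting channel.

There is a precedent in electrodynamics. Bell [13] pointed out that in the classical theory Landau-Pomeranchuk-Migdal (LPM) interference does not reduce the total radiated energy, because the suppression at low frequency is compensated at high frequency. We find an exact QCD counterpart, in which the radiated quantum itself rescatters.

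Section II sums the opacity series and derives the sum rules. Section III applies them to the energy loss and the quenching factor, and Section IV discusses the results. The appendixes contain the comparison with the series of Ref. [1] and two supporting calculations.

## II. Brownian-bridge method for the opacity expansion

### A. Constructing the splitting kernel

Consider a splitting $a\to b+c$, one of $q\to gq$, $g\to gg$ and $g\to q\bar q$, with $N_c\ge3$. Parton $b$ carries the fraction $x$, the vacuum splitting function is $P(x)$, and $M=x(1-x)E$. The medium occupies $0\le z\le L$. As in Ref. [1], momentum transfers have the distribution $v({\bf q})=\mu^2/[\pi({\bf q}^2+\mu^2)^2]$. We include a constant infrared mass $m$ and define

$$
T={\bf k}^2+m^2,\qquad {\boldsymbol\psi}=\frac{\bf k}{T},\qquad \chi=L\sup_z\frac1{\lambda(z)},\qquad \kappa=1+\chi+\frac{m^2}{\mu^2}.\tag{2}
$$

The coupling is fixed, and transverse momenta are integrated without cuts.

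The direct and virtual interactions at one center combine into the operator

$$
Vf({\bf k})=\sum_{j=1}^3w_j\int d^2{\bf q}\,v({\bf q})\,[f({\bf k})-f({\bf k}-\rho_j{\bf q})],\tag{3}
$$

where $(\rho_1,\rho_2,\rho_3)=(1,1-x,x)$ and

$$
(w_1,w_2,w_3)=\frac{(C_b+C_c-C_a,\;C_a+C_b-C_c,\;C_a+C_c-C_b)}{2C_A}.
$$

In every channel $\sum_j|w_j|\le3/2$.

Our starting point is the standard formula for the induced spectrum [14,15], in the normalization of Ref. [16]:

$$
\frac{dN}{dx}=\frac{\alpha_sP(x)}{M^2}\,{\rm Re}\!\!\int\limits_{t_-<t_1<t_2<t_+}\!\!dt_1dt_2\;\nabla_{{\bf r}_2}\!\cdot\!\nabla_{{\bf r}_1}\big[{\cal G}-{\cal G}_{\rm vac}\big]_{{\bf r}_1={\bf r}_2=0}.\tag{4}
$$

Here ${\cal G}({\bf r}_2,t_2;{\bf r}_1,t_1)$ is the propagator of the Hamiltonian $T/2M-iV/\lambda(z)$. The times $t_1$ and $t_2$ are those of the emission in the amplitude and its conjugate. Interactions outside $(t_1,t_2)$ cancel in the sum over the daughters' momenta and colors, so a hard vertex only limits the emission times:

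$$
(t_-,t_+)=(-\infty,\infty)\ \text{ for BG},\qquad(-\infty,L)\ \text{ for IS},\qquad(0,\infty)\ \text{ for FS}.
$$

Set $\zeta=i/2M$ and $\langle{\bf f},{\bf g}\rangle=\int d^2{\bf k}\,{\bf f}\cdot{\bf g}/(2\pi)^2$. We expand in $V$ and integrate over $t_1$ and $t_2$, with the usual adiabatic switching at infinity. This gives

$$
\frac{dN}{dx}=\frac{\alpha_s}{\pi}P(x)\,{\rm Re}\,F(x;\zeta),\qquad F=\sum_{n\ge1}F_n,\tag{5}
$$

$$
F_n=4\pi(-1)^{n-1}\!\!\int\limits_{z_1<\dots<z_n}\prod_i\frac{dz_i}{\lambda(z_i)}\,\big\langle{\boldsymbol\psi}_{\rm out},Ve^{-\zeta T\Delta z_n}V\cdots e^{-\zeta T\Delta z_2}V{\boldsymbol\psi}_{\rm in}\big\rangle,\tag{6}
$$

with $\Delta z_j=z_j-z_{j-1}$. Both end functions equal $\boldsymbol\psi$, except that ${\boldsymbol\psi}_{\rm out}=(1-e^{-\zeta T(L-z_n)}){\boldsymbol\psi}$ for IS and ${\boldsymbol\psi}_{\rm in}=(1-e^{-\zeta Tz_1}){\boldsymbol\psi}$ for FS.

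For soft gluons emitted by a parent of color charge $C_R$,

$$
\omega\frac{dN}{d\omega}=\frac{2\alpha_sC_R}{\pi}\,{\rm Re}\,F(0;i/2\omega).\tag{7}
$$

Appendix A shows that this is, order by order, the ${\bf k}$ integral of the three series of Ref. [1]. At finite $x$, the IS term $F_1$ reproduces the ${\bf k}$ integral of the quark kernel in Eq. (9) of Ref. [5].

We now let $\zeta$ be complex, with ${\rm Re}\,\zeta\ge0$. For $m>0$ we have ${\boldsymbol\psi}\in L^3$ and $\nabla{\boldsymbol\psi}\in L^{3/2}$. Since $\int v|{\bf q}|<\infty$, it follows that $V{\boldsymbol\psi}\in L^{3/2}$. On these spaces $V$ has norm at most 3 and the exponentials have norm at most 1. Also, $V$ is symmetric and at least one end function is $\boldsymbol\psi$. Hölder's inequality therefore gives $|F_n|\le{\rm const}\,(3\chi)^n/n!$. By dominated convergence, $F_n$ and $F$ are analytic for ${\rm Re}\,\zeta>0$ and continuous up to the physical, imaginary axis.

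### B. Summation to all orders in opacity

In impact parameter space, $V$ is multiplication by $\Gamma(r)=\sum_jw_j\sigma(\rho_j^2\mu^2r^2/4)$, where

$$
\sigma(y)=1-2\sqrt y\,K_1(2\sqrt y)=\int_0^\infty du\,e^{-u}\big(1-e^{-y/u}\big).\tag{8}
$$

This decomposition into Gaussians also underlies Ref. [12]. For $y>0$, the function $\sigma$ is increasing and concave. Using $e^{-u}\le1/(1+u)$ and $1-e^{-y/u}\le\min(1,y/u)$, we find

$$
\sigma(y)\le\min[1,H(y)],\qquad H(y)\equiv\ln(1+y)+y\ln(1+1/y).\tag{9}
$$

The function $H$ is also increasing and concave, with $H(0)=0$. For complex $y$ with ${\rm Re}\,y\ge0$, Appendix B proves

$$
|\sigma(y)|,\ |y\sigma'(y)|\le2\sigma(|y|),\qquad {\rm Re}\sum_jw_j\sigma(\rho_j^2y)\ge0.\tag{10}
$$

Take first $\zeta>0$, and restore the time integrals through

$$
{\boldsymbol\psi}_{\rm in}=\zeta\int_{t_-}^{z_1}dt_1\,{\bf k}\,e^{-\zeta T(z_1-t_1)}
$$

and its analog for ${\boldsymbol\psi}_{\rm out}$. These integrals can be taken outside the bracket in Eq. (6). Indeed, at small $t$ we have $\|{\bf k}e^{-\zeta Tt}\|_{L^3}=O(t^{-5/6})$ and $\|V{\bf k}e^{-\zeta Tt}\|_{L^{3/2}}=O(t^{-2/3})$, and both norms decay exponentially at large $t$.

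The Fourier transform of ${\bf k}\,e^{-\zeta{\bf k}^2t}$ is $2\pi i\,{\bf r}\,G_4(r,t)$, where $G_4=e^{-r^2/4\zeta t}/(4\pi\zeta t)^2$ is the heat kernel in *four* dimensions. Moreover,

$$
\nabla^2[{\bf r}\,g(r)]={\bf r}\,(g''+3g'/r).
$$

The operators in Eq. (6) thus preserve the form $2\pi i\,{\bf r}\,g(r)$. They act on $g$ by four-dimensional diffusion and by multiplication with $\Gamma$. The final contraction with $\bf k$ gives $-i\nabla\cdot(2\pi i\,{\bf r}g)|_{r=0}=4\pi g(0)$.

A chain of heat kernels that starts and ends at the origin equals $G_4(0,\tau)$, with $\tau=t_2-t_1$, times the joint distribution of a Brownian bridge. The prefactors combine to $4\pi\cdot\zeta^2\cdot4\pi G_4(0,\tau)=1/\tau^2$. Hence

$$
F(x;\zeta)=\int\limits_{t_-<t_1<t_2<t_+}\frac{dt_1dt_2}{\tau^2}\,e^{-\zeta m^2\tau}\;\mathbb E\big[1-e^{-X}\big],\tag{11}
$$

$$
X=\int_{t_1}^{t_2}\frac{dz}{\lambda(z)}\sum_jw_j\,\sigma\big(\tfrac12\rho_j^2\zeta\mu^2\beta(z)^2\big).
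$$

Here $\beta$ is a standard four-dimensional Brownian bridge with $\beta(t_1)=\beta(t_2)=0$. The term $F_n$ is obtained by replacing $1-e^{-X}$ with $(-1)^{n-1}X^n/n!$. The probability measure does not depend on $\zeta$, which makes uniform estimates possible.

For the rest of this section we consider IS and FS. The symbol $C$ denotes numerical constants, and $C_n$ denotes constants that depend only on $n$. Let

$$
\eta=|\zeta|\mu^2L,\qquad\ell=\min(\tau/L,1),\qquad\|X\|_n=(\mathbb E|X|^n)^{1/n}.
$$

At a given $z$, the variable $\beta^2/2$ is distributed as $\bar t\,G$. Here $\bar t=(z-t_1)(t_2-z)/\tau$, and $G$ has probability density $Ge^{-G}$. Inside the medium, the hard vertex ensures that $\bar t\le\ell L$. Concavity gives $\sigma(yG)\le\max(1,G)\sigma(y)$. Equation (10) and Minkowski's inequality then yield, for all ${\rm Re}\,\zeta\ge0$,

$$
{\rm Re}\,X\ge0,\qquad|X|\le3\chi,\qquad\|X\|_n\le C_n\,\chi\,\ell\,\sigma(\eta\ell).\tag{12}
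$$

The variable $X$ vanishes unless $t_2$ (for IS) or $t_1$ (for FS) lies in $[0,L]$. The time integrals therefore reduce to $\int_0^\infty L\,d\tau/\tau^2$, and

$$
|F_1|\le C\chi H(\eta),\qquad|F_n|\le C_n\,[\chi\,\sigma(\eta)]^n\quad(n\ge2).\tag{13}
$$

The same estimates show that the right-hand side of Eq. (11) is analytic in the half-plane and continuous up to its boundary. Equation (11) is therefore an absolutely convergent representation of the physical spectrum. It has a finite limit as $m\to0$, so we may include $m=0$ from now on.

The reflection $z\to L-z$ exchanges the IS and FS domains and leaves the law of the bridge unchanged. Thus, at every $x$, energy and order in opacity,

$$
F_{\rm IS}[\lambda(z)]=F_{\rm FS}[\lambda(L-z)].\tag{14}
$$

This is the exact form of the equality expected in Refs. [3,4].

### C. Sum rules to all orders in opacity

Let $U(s)$ be analytic for ${\rm Re}\,s>0$ and real for $s>0$. Suppose it is continuous up to the imaginary axis, apart from growth as a power of $\ln|s|$ at the origin. Deforming the segment $[-i\Lambda,i\Lambda]$ into a semicircle gives

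$$
\int_0^\Lambda dM\,M^{2j}\,{\rm Re}\,U(-iM)=\frac{(-1)^j}{2}\int_{-\pi/2}^{\pi/2}d\varphi\;s^{2j+1}U(s)\Big|_{s=\Lambda e^{i\varphi}}\tag{15}
$$

for $j=0,1,\dots$. Choose $U(s)=F_n(x;1/2s)$. By Eq. (13), the right-hand side is $O(\Lambda^{2j+1-n}\ln^n\Lambda)$. Therefore

$$
\int_0^\infty dM\,M^{2j}\,{\rm Re}\,F_n(x;i/2M)=0\qquad\text{for }n\ge2j+2.\tag{16}
$$

In the soft limit, the case $j=0$ says that each order $n\ge2$ moves energy between frequencies without changing the total.

We also need a version for the whole series that includes the effect of the mass. Define

$$
R=F-F_1\big|_{m=0}=\int\frac{dt_1dt_2}{\tau^2}\,\mathbb E\,\Psi(X),\qquad\Psi(X)=e^{-\zeta m^2\tau}(1-e^{-X})-X.
$$

We have $\Psi(0)=0$ and $\Psi'(X)=e^{-\zeta m^2\tau-X}-1$. If $X$ and $X'$ have non-negative real parts, it follows that

$$
|\Psi(X)-\Psi(X')|\le|X-X'|\,(|X|+|X'|+\vartheta),\qquad\vartheta=\min(2,|\zeta|m^2\tau).\tag{17}
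$$

Elementary integration and the concavity of $H$ give

$$
\int_0^\infty\frac{L\,d\tau}{\tau^2}\,\ell\,[\chi\ell H(\eta)+\vartheta]\le C\big[\chi H(\eta)+H(\eta m^2/\mu^2)\big]\le C\kappa H(\eta).\tag{18}
$$

Setting $X'=0$ in Eq. (17) and using Eq. (12) bounds $R$. Equation (15) then applies to it, and we obtain

$$
|R(x;\zeta)|\le C\chi\kappa H(\eta)^2,\qquad\int_0^\infty dM\,{\rm Re}\,R(x;i/2M)=0.\tag{19}
$$

No smallness of $\chi$ or $m$ has been assumed.

## III. Analytic results

### A. Initial- and final-state energy loss

Consider a weighted integral of the spectrum,

$$
\Delta_W=E\int_0^1dx\,W(x)\frac{dN}{dx}.
$$

We require $p=WP$ to be Lipschitz on $[0,1]$, and write $\|p\|$ for its maximum modulus plus its Lipschitz constant. The energy lost by a quark corresponds to $W=x$, and the integer moments of its energy distribution to $W=1-(1-x)^N$. Assume that $\delta\equiv\mu^2L/E\le1/3$.

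The sum rule (19) holds at fixed $x$, whereas $x$ and $M$ vary together in $\Delta_W$. We must show that this difference is a power correction. On $0\le x\le1/2$ we have $dM=(1-2x)E\,dx$, so

$$
\begin{aligned}
E\int_0^{1/2}\!dx\,p(x)\,{\rm Re}\,R(x;\zeta)={}&p(0)\int_0^{E/4}\!dM\,{\rm Re}\,R(0;\zeta)\\
&+E\int_0^{1/2}\!dx\,{\rm Re}\big[p(x)R(x;\zeta)-(1-2x)p(0)R(0;\zeta)\big].
\end{aligned}\tag{20}
$$

By Eq. (19), the first integral on the right equals minus its tail over $M>E/4$. Its modulus is at most $C\chi\kappa\mu^2L\,\delta\ln^2(1/\delta)$.

In the second integral $\eta\le\delta/x$, so that $xH(\eta)\le H(\delta)$ and $H(x^2\eta)\le H(\delta)$. Compare $X$ at fractions $x$ and $0$, with the same $\zeta$ and the same bridge. The $\rho_1$ term is unchanged. The change of the $\rho_2$ term is controlled by the bound on $y\sigma'$ in Eq. (10), and that of the $\rho_3$ term by the bound on $\sigma$. Thus

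$$
\|X_x-X_0\|_2\le C\chi\ell\,[xH(\eta)+H(x^2\eta)]\le C\chi\ell H(\delta).
$$

Equations (17) and (18), with the Cauchy-Schwarz inequality, give

$$
|R(x;\zeta)-R(0;\zeta)|\le C\chi\kappa H(\delta)H(\eta).
$$

We also have $|p(x)-(1-2x)p(0)|\le2x\|p\|$. With Eq. (19), the bracket in Eq. (20) is therefore bounded by $C\|p\|\chi\kappa H(\delta)H(\delta/x)$. Finally,

$$
H(\delta)\le C\delta\ln\frac1\delta,\qquad\int_0^{1/2}dx\,H(\delta/x)\le C\delta\ln^2\frac1\delta.\tag{21}
$$

The range $x\ge1/2$ is treated in the same way after exchanging the daughters. The entire contribution of $R$ to $\Delta_W$ is thus of order $\ln^3E/E$.

It remains to expand the massless first-order term, which is done in Appendix C. Let $d$ be the distance to the hard vertex: $d=L-z$ for IS and $d=z$ for FS. Define

$$
g(x)=p(x)\sum_jw_j\rho_j^2=p(x)\,\frac{(1-x)C_b+xC_c-x(1-x)C_a}{C_A}.
$$

Our main result, valid to all orders in opacity, is

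$$
\boxed{\begin{aligned}
\Delta_W=\frac{\alpha_s}{4}\int_0^Ldz\,\frac{\mu^2d}{\lambda(z)}\bigg\{&[g(0)+g(1)]\Big[\ln\frac{2E}{\mu^2d}+1-\gamma_E\Big]\\
&+\int_0^1dx\Big[\frac{g(x)-g(0)}{x}+\frac{g(x)-g(1)}{1-x}\Big]\bigg\}+{\cal E},
\end{aligned}}\tag{22}
$$

$$
|{\cal E}|\le C\alpha_s\|p\|\,\chi\Big(1+\chi+\frac{m^2}{\mu^2}\Big)\frac{(\mu^2L)^2}{E}\ln^3\frac{E}{\mu^2L}\qquad(E\ge3\mu^2L).\tag{23}
$$

The constant $C$ is independent of the channel, the density profile, the opacity, the mass and the energy.

For the energy lost by a quark, let $r=C_F/C_A$. Then $g=C_F[1+(1-x)^2](1-x+rx^2)$ and $g(0)+g(1)=C_F(2+r)$. The $x$ integral equals $-C_F(3/2+5r/6)$. Uniform matter with $r=4/9$ gives Eq. (1).

For the leading gluon in $g\to gg$, take $W=\frac12\min(x,1-x)$ and $P=2C_A(1-x+x^2)^2/[x(1-x)]$. In uniform matter,

$$
\Delta E_g=\frac{\alpha_sC_A\mu^2L^2}{4\lambda}\left[\ln\frac{2E}{\mu^2L}+\frac{547}{192}-3\ln2-\gamma_E\right]+{\cal E}.\tag{24}
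$$

If one instead integrates the soft spectrum (7) up to $\omega=E$, Eqs. (19) and (C2) give

$$
\Delta E_{\rm soft}=\frac{\alpha_sC_R\mu^2L^2}{4\lambda}\left[\ln\frac{2E}{\mu^2L}+\frac32-\gamma_E\right]+O\!\left(\frac{\ln^2E}{E}\right).\tag{25}
$$

The color factor $2C_A+C_F$ and the scale $2e^{3/2-\gamma_E}E/L$ agree with the first-order analysis of Ke and Vitev [6]. The new content of Eqs. (22) and (23) is that the first-order expression is the complete answer at this power of $E$.

### B. Quenching at arbitrary opacity

Steeply falling spectra are sensitive to more than the mean loss. For independent soft emissions they are described by the quenching factor [17]

$$
Q(\nu)=\exp\Big[-\int_0^\infty d\omega\,\frac{dN}{d\omega}(1-e^{-\nu\omega})\Big],\qquad\nu>0.
$$

Higher orders in opacity do contribute to $Q$, but their signs can be determined. We abbreviate $F(0;\zeta)$ as $F(\zeta)$. Cauchy's theorem, applied to $F(1/2s)/(\Lambda^2-s^2)$, gives the energy loss with a smooth cutoff:

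$$
\Delta E_\Lambda\equiv\int_0^\infty d\omega\,\omega\frac{dN}{d\omega}\,\frac{\Lambda^2}{\Lambda^2+\omega^2}=\alpha_sC_R\,\Lambda\,F(1/2\Lambda).\tag{26}
$$

Next we use

$$
\frac{1-e^{-\nu\omega}}{\omega}=\frac2\pi\int_0^\infty d\Lambda\,\frac{1-\cos\nu\Lambda}{\Lambda^2+\omega^2}.
$$

The bounds (13) and (19) allow the two integrations to be exchanged. For IS and FS this yields

$$
-\ln Q(\nu)=\frac{2\alpha_sC_R}{\pi}\int_0^\infty\frac{d\Lambda}{\Lambda}\,(1-\cos\nu\Lambda)\,F(1/2\Lambda).\tag{27}
$$

The same identity holds order by order.

The weight in Eq. (27) is non-negative, and $F$ is needed only at real $\zeta$, where $X\ge0$. For $X\ge0$, the Taylor polynomials of $1-e^{-X}$ lie alternately above and below it. Let $Q_{[n]}$ be computed from the spectrum truncated at order $n$. Then, at every opacity and for every $\nu$,

$$
Q_{[2j-1]}\le Q\le\min\big(1,Q_{[2j]}\big),\qquad j=1,2,\dots\tag{28}
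$$

In particular, first order never underestimates the suppression. Equation (11) also shows that $Q$ decreases when the density is raised anywhere along the path, and increases with $m$. These statements do not require the physical spectrum to be positive.

For $m>0$, Eq. (26) also applies to BG, whose time domain contains the other two. Hence

$$
0\le\Delta E_\Lambda^{\rm IS,\,FS}\le\Delta E_\Lambda^{\rm BG}\le\Delta E_\Lambda^{\rm BG}\big|_{n=1}.
$$

For this cutoff, this proves the assertion of Ref. [1] that incoherent BG radiation bounds the energy loss.

### C. Bertsch-Gunion energy loss

In this subsection and the next we work in the soft limit with $m>0$, so that $\Gamma(r)=1-\mu rK_1(\mu r)$. Let $\chi_<(z)$ and $\chi_>(z)$ be the integrals of $1/\lambda$ before and after $z$, and let $\bar\chi$ be their sum.

For BG, the term $F_1$ does not depend on $\zeta$. Each higher term in Eq. (6) is the integral of a real weight times $e^{-\zeta S}$. Here $S=\sum_{j=2}^nT_j\Delta z_j$, and $T_j$ is the value of $T$ between centers $j-1$ and $j$.

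The weight times $1+S$ is absolutely integrable. To see this, note that the transform $\tilde{\boldsymbol\psi}$ has modulus $mK_1(mr)/2\pi$, while $\Gamma=O(r^2\ln r)$ and $\Gamma'=O(r\ln r)$ at small $r$. Hence $\sqrt T\,V{\boldsymbol\psi}\in L^2$. Convolution with $v$ is bounded in this weighted norm because $\int v|{\bf q}|<\infty$. The Cauchy-Schwarz inequality then bounds the absolute integral by ${\rm const}^n/n!$.

We may therefore use $\int_0^\infty d\omega\,[1-\cos(S/2\omega)]=\pi S/4$ term by term. Write $\Delta z_j=\int_{z_{j-1}}^{z_j}dz$ and sum over the numbers of centers on either side of $z$. The result is

$$
\int_0^\infty d\omega\,{\rm Re}\,[F(i/2\omega)-F(0)]=\pi^2\int_0^Ldz\,\big\langle(1-e^{-\chi_>V}){\boldsymbol\psi},\,T(1-e^{-\chi_<V}){\boldsymbol\psi}\big\rangle,
$$

where $F(0)=4\pi\langle{\boldsymbol\psi},(1-e^{-\bar\chi V}){\boldsymbol\psi}\rangle$. Away from the origin, $(m^2-\nabla^2)\tilde{\boldsymbol\psi}=0$. Integration by parts then turns the last bracket into $\chi_<\chi_>\int d^2{\bf r}\,|\tilde{\boldsymbol\psi}|^2\Gamma'^2e^{-\bar\chi\Gamma}$. Integrating Eq. (7) up to $E$, we obtain

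$$
\Delta E_{\rm BG}=\alpha_sC_R\int_0^\infty r\,dr\,m^2K_1^2(mr)\left[\frac{4E}{\pi}\big(1-e^{-\bar\chi\Gamma}\big)+\Gamma'^2e^{-\bar\chi\Gamma}\int_0^Ldz\,\chi_<\chi_>\right]+o(1).\tag{29}
$$

The first term is the familiar radiation from the nucleus acting as a single scatterer. The second is the full effect of its longitudinal extent. It is positive and begins at second order in opacity.

As a check, take uniform matter, replace $\bar\chi\Gamma$ by $\hat qLr^2/4$, and let $m\to0$. The second term becomes $\alpha_sC_R\hat qL^2/12$. This is one third of the FS loss in the same approximation, as found in Ref. [15].

### D. The differential initial-state spectrum

Equation (22) has no term proportional to $E$. To see how such a term arises in Ref. [1], we return to the IS series derived there. Let ${\bf k}_j={\bf k}-\sum_{i=j}^n{\bf q}_i$, ${\boldsymbol\psi}_j={\boldsymbol\psi}({\bf k}_j)$ and $T_j=T({\bf k}_j)$. Set ${\bf B}_j={\boldsymbol\psi}_{j+1}-{\boldsymbol\psi}_j$, $z_{n+1}=L$ and $\Phi_i=\sum_{j=2}^iT_j\Delta z_j/2\omega$. The series reads

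$$
\omega\frac{dN}{d\omega\,d^2{\bf k}}=\frac{\alpha_sC_R}{\pi^2}\sum_n\int\limits_{z_1<\dots<z_n}\prod_i\frac{dz_i}{\lambda(z_i)}\,d^2{\bf q}_i\,[v({\bf q}_i)-\delta^2({\bf q}_i)]\;I_n,
$$

$$
I_n={\bf B}_1^2+2{\bf B}_1\cdot\sum_{i=2}^n{\bf B}_i\cos\Phi_i-2{\bf B}_1\cdot{\boldsymbol\psi}_{n+1}\cos\Phi_{n+1}.\tag{30}
$$

Summation by parts gives

$$
I_n={\boldsymbol\psi}_1^2-{\boldsymbol\psi}_2^2+2{\bf B}_1\cdot\sum_{j=2}^{n+1}{\boldsymbol\psi}_j\,(\cos\Phi_{j-1}-\cos\Phi_j).\tag{31}
$$

The $\omega$-independent terms sum to $(e^{-\bar\chi V}-1){\boldsymbol\psi}^2$. This is the transverse broadening of radiation that is already present without the medium. Its ${\bf k}$ integral vanishes, as noted at first order in Ref. [5]. The evaluation in Ref. [1] requires the induced spectrum to be non-negative at each ${\bf k}$. That condition removes the negative part of a function whose integral is zero, and so by itself produces a loss proportional to $E$. The induced spectrum is a difference of two cross sections and need not satisfy this condition.

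The remaining terms can be integrated over $\omega$ at fixed ${\bf k}$. We have

$$
\int_0^\infty d\omega\,|\cos\Phi_{j-1}-\cos\Phi_j|\le C\,(T_j\Delta z_j)^{3/4}\Big(\sum_{i=2}^jT_i\Delta z_i\Big)^{1/4}.
$$

After multiplication by $|{\bf B}_1||{\boldsymbol\psi}_j|$, this grows at most linearly in the ${\bf q}_i$, so the integrations may be exchanged. The $j$th term integrates to $(\pi/2)\Delta z_j\,{\bf B}_1\cdot{\bf k}_j$. Summing as in Section III C gives

$$
\int_0^\infty\!d\omega\Big[\omega\frac{dN}{d\omega\,d^2{\bf k}}-\frac{\alpha_sC_R}{\pi^2}(e^{-\bar\chi V}-1){\boldsymbol\psi}^2\Big]=\frac{\alpha_sC_R}{2\pi}\int_0^L\!dz\;e^{-\chi_>V}\big[{\bf k}\cdot(1-e^{-\chi_<V}){\boldsymbol\psi}\big].\tag{32}
$$

The transverse distribution of the induced energy is thus determined by elastic broadening alone, at every opacity.

## IV. Discussion and conclusions

We have evaluated the high-energy loss in all three situations of Ref. [1] to all orders in opacity. The question left open there is answered by Eq. (14): for mirror-image density profiles, the IS and FS losses are equal at any opacity. Their common value is Eq. (22).

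The main finding is that this value is exactly linear in the density, up to a power correction. Multiple scattering can change the soft spectrum greatly, but Eq. (16) forces compensation at other frequencies. This explains the leading logarithmic coincidence found in Ref. [8] and extends it to the constant term. The lower scale in the logarithm is set by $\mu^2$, even when $m^2$ or the accumulated broadening is much larger. At order $\alpha_s$, this supports using first-order kernels, as in Refs. [6,7], for transverse-momentum-integrated moments in media that are not thin.

The determinant formula of Ref. [12] offers another route to the sum rule for soft, massless FS radiation. The representation (11) also covers the mass, finite $x$ and the negative color weights at finite $N_c$. It is what yields the uniform bound (23) and the inequalities (28).

These results are statements about the single-splitting formula (4). Kinematic cuts, the running of the coupling and higher orders in $\alpha_s$ are not included and can change the constants. We have not optimized $C$, and Eq. (22) is informative only when $E$ exceeds $\kappa\mu^2L$ by a sufficiently large factor, up to logarithms. Equations (14), (16) and (28) have no such restriction. When color flows forward through the hard process, interference between IS and FS radiation adds the fully coherent loss of Ref. [3], which is a separate effect.

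## Appendix A: Comparison with the reaction operator series

Integrate Eq. (31) over ${\bf k}$ with $m>0$. Since $\nabla{\boldsymbol\psi}^2$ is integrable, ${\boldsymbol\psi}_1^2-{\boldsymbol\psi}_2^2$ integrates to zero. By Hölder's inequality, $\int d^2{\bf k}\,|{\bf B}_1||{\boldsymbol\psi}_j|\le{\rm const}\,|{\bf q}_1|$. We may therefore shift variables in each remaining term.

With ${\bf k}_n$ as the integration variable, the terms with $j\le n$ do not depend on ${\bf q}_n$. They vanish because $\int(v-\delta^2)=0$. What is left is

$$
2\,{\rm Re}\;{\bf B}_1\cdot{\boldsymbol\psi}({\bf k})\,e^{-i\Phi_n}\big(1-e^{-\zeta T(L-z_n)}\big).
$$

The ${\bf q}_1$ integral turns ${\bf B}_1$ into $V{\boldsymbol\psi}$, and each further ${\bf q}_i$ integral applies $-V$. This reproduces Eqs. (6) and (7) for IS.

The BG series omits the last term of Eq. (30), which replaces ${\boldsymbol\psi}_{\rm out}$ by $\boldsymbol\psi$. The FS series has

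$$
I_n=-2{\boldsymbol\psi}_1\cdot\sum_{i=1}^n{\bf B}_i\,[\cos\Phi_i-\cos(\Phi_i+T_1z_1/2\omega)].
$$

Only $i=n$ survives the ${\bf k}$ integration. At fixed ${\bf k}_n$, the ${\bf q}_n$ integral turns ${\bf B}_n$ into $-V{\boldsymbol\psi}$, and Eq. (6) follows again.

## Appendix B: The dipole cross section at complex argument

We have $\sigma'(y)=2K_0(2\sqrt y)$ and $|K_\nu(z)|\le K_\nu({\rm Re}\,z)$. For ${\rm Re}\,y\ge0$ we also have ${\rm Re}\,2\sqrt y\ge\sqrt{2|y|}$, so $|\sigma'(y)|\le\sigma'(|y|/2)$. Integration along a ray bounds $|\sigma(y)|$ by $2\sigma(|y|/2)$. Concavity gives the same bound for $|y\sigma'(y)|$. This proves the first part of Eq. (10).

The real part in Eq. (10) is a bounded harmonic function, so it suffices to check its sign on the imaginary axis. For $y>0$, let

$$
h(y)={\rm Re}\,\sigma(\pm iy)=y\int_0^\infty dt\,e^{-yt}\,[1-\cos(1/t)].
$$

Then $0\le h\le2$, and $h(y)/y$ decreases from $\pi/2$. For $y\ge2$,

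$$
|1-\sigma(iy)|\le2\sqrt y\,K_1(\sqrt{2y})\le2\sqrt2\,K_1(2)<0.4,
$$

where we used the tabulated value $K_1(2)=0.1398\ldots$. Consequently,

$$
0.3\min(y,2)\le h(y)\le\frac\pi2\min(y,2).
$$

We can now check the three channels.

- For $g\to gg$, all the weights are positive.
- For $q\to gq$, the weights are $\frac12(1,1,-N_c^{-2})$, and $h(x^2y)\le(\pi/0.6)\,h(y)\le N_c^2\,h(y)$.
- For $g\to q\bar q$, the weights are $\frac12(-N_c^{-2},1,1)$. The monotonicity of $h/y$ gives $h(x^2y)+h((1-x)^2y)\ge h(y)/2$.

In each case the weighted sum is non-negative.

## Appendix C: The first order in opacity at high energy

In Eq. (11) at first order, put $m=0$ and use Eq. (8) together with $\mathbb E\,e^{-yG}=(1+y)^{-2}$. With $c=\zeta\mu^2\rho_j^2/u$, the time integrals are

$$
\int_0^ddt\int_0^\infty dt'\Big[\frac1{(t+t')^2}-\frac1{(t+t'+c\,tt')^2}\Big]=\ln(1+cd).
$$

This gives the known result $F_1=\sum_jw_j\int dz\,\lambda^{-1}f(\zeta\mu^2\rho_j^2d)$, where

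$$
f(y)=\int_0^\infty du\,e^{-u}\ln(1+y/u)=\int_0^\infty dt\,\frac{1-e^{-yt}}{t(1+t)}.
$$

Write ${\rm Re}\,f(iy)=y\,q(y)$, so that

$$
q(y)=\int_0^\infty dt\,\frac{1-\cos t}{t(t+y)}=\frac\pi2-D(y),\qquad D(y)=\int_0^\infty dt\,\frac{1-\cos t}{t^2}\,\frac{y}{t+y}.\tag{C1}
$$

The function $D$ is increasing and concave, with $D(0)=0$ and $D\le CH$. In particular, $|D(by)-D(y)|\le|b-1|D(y)$ for $b>0$. Using $\int_0^\infty dt\,t^{-2}(1-\cos t)\ln t=\frac\pi2(1-\gamma_E)$, we find for $y_0\le1$

$$
\int_{y_0}^\infty\frac{dy}{y}\,q(y)=\int_0^\infty dt\,\frac{1-\cos t}{t^2}\ln\Big(1+\frac t{y_0}\Big)=\frac\pi2\Big[\ln\frac1{y_0}+1-\gamma_E\Big]+O(H(y_0)).\tag{C2}
$$

Let $\epsilon=\mu^2d/2E$, $b_j=\rho_j^2/(1-x)$ and $g_j=p\,b_j$. The range $x\le1/2$ contributes to $\Delta_W$ the amount

$$
\frac{\alpha_s}{\pi}\int dz\,\frac{\mu^2d}{2\lambda}\sum_jw_j\int_0^{1/2}\frac{dx}{x}\,g_j(x)\,q(\epsilon b_j/x).
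$$

For $j=1,2$ we have $|b_j-1|\le2x$. The integrand therefore equals

$$
g_j(0)\,\frac{q(\epsilon/x)}{x}+\frac\pi2\,\frac{g_j(x)-g_j(0)}{x}+O\big(\|p\|H(\delta/x)\big).
$$

The same holds for $j=3$, since $g_3=O(x^2)$ and $\epsilon b_3/x\le\epsilon$. The first term is integrated by Eq. (C2) with $y_0=2\epsilon$, and the error by Eq. (21).

Now add the range $x\ge1/2$. The resulting terms $-[g(0)+g(1)]\ln2$ extend the two subtractions to the whole interval $[0,1]$. This gives the explicit part of Eq. (22), with an error at most $C\alpha_s\|p\|\chi\mu^2L\,\delta\ln^2(1/\delta)$, which lies within the bound (23).
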